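# The true distance threshold and minimum distance of Raptor codes with random linear precoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lázaro, Paolini, Liva and Bauch used the average weight enumerator to find rates at which fixed-rate Raptor codes have linear minimum distance, and to bound that distance from below. We determine the true boundary of the linear-distance region. It lies strictly beyond theirs at every inner rate at most 1. We then compute the growth rate of the weight enumerator polynomial of a *typical* LT code, for every degree distribution. This proves the cavity formula for the diluted mixed p-spin ferromagnet at all temperatures, a problem left open by Barbier, Chan and Macris. It yields the exact relative minimum distance of the Raptor code away from first-order phase transitions.

## 1. The model and previous results

Fix a degree distribution $\Omega(x)=\sum_{k=1}^K\Omega_kx^k$ with mean $\bar k=\Omega'(1)$, an inner rate $r_i>0$ and an outer rate $r_o\in(0,1)$. Put
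$$\alpha=1/r_i,\qquad \rho=1-r_o .$$
Let $N\to\infty$ with $n/N\to\alpha$. The ensemble of [1] is built from two independent binary matrices.

* The outer parity-check matrix $H$ is uniform, with $N$ columns and $(\rho+o(1))N$ rows.
* The LT matrix $G$ is $n\times N$ with independent rows. Each row has weight $k$ with probability $\Omega_k$, and uniformly random support.

The Raptor code is $\{Gv:Hv=0\}$. With $|\cdot|$ the Hamming weight, let
$$D=\min\{|Gv|:\ v\ne0,\ Hv=0\}.$$
Thus $D>0$ exactly when the encoder is injective, and then $D$ is the minimum distance. We write $h$ for binary entropy in bits, with inverse $h^{-1}:[0,1]\to[0,\frac12]$. "W.o.p." means with probability at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

**Raptor codes.** Define
$$a(m)=h\Big(\frac{1-m}2\Big)+\alpha\log_2\frac{1+\Omega(m)}2,\qquad \nu_{\rm av}=\max_{0\le m\le1}a(m).$$
Theorem 3 of [1] says that the growth rate of the *average* weight enumerator is negative near zero exactly when $\rho>\nu_{\rm av}$. Theorems 4 and 5 there deduce that $D\ge(\delta^\star-o(1))n$ with high probability, where $\delta^\star$ is the first zero of this growth rate. The necessity of the condition concerns the average enumerator only. Later work [2, 3] bounds error exponents and erasure thresholds, again through average enumerators. I know of no larger region or better distance bound for this ensemble.

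Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [4] determined the asymptotic rank of sparse random matrices. Typical and average spectra were contrasted, by physics methods, for irregular LDPC codes in [5].

**Ferromagnets.** The weight enumerator of $G$ is the partition function of a diluted mixed p-spin ferromagnet, a model studied by physics methods in [6]. The cavity formula for its free energy was proved for pair interactions by Dembo and Montanari [7]. Results for general diluted models cover high temperature and subcritical hypergraphs [8]. Barbier, Chan and Macris [9] proved concentration of multi-overlaps and left the general formula open. The recent proofs of the Mézard–Parisi formula [10] rely on an interpolation bound whose positivity hypothesis fails for ferromagnets.

## 2. Results

Define
$$U(x)=(1-x)\big(1-\ln(1-x)\big)-\alpha\big(1-\Omega(x)\big),\qquad \nu=\nu(\alpha)=\max_{0\le x\le1}U(x).$$

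**Theorem 1 (the true region).**

(a) If $\rho>\nu$, then for every $\varepsilon>0$, w.o.p. $D/n\ge h^{-1}\big((\rho-\nu)/\alpha\big)-\varepsilon$.

(b) If $\rho<\nu$, then w.o.p. $D=0$ and the code contains a word of weight one.

(c) We have $\nu<\nu_{\rm av}$ unless both equal $1-\alpha$. In particular, $\nu<\nu_{\rm av}$ whenever $r_i\le1$ or $\Omega_1>0$.

(d) If $\rho>\nu$, the maximum-likelihood threshold on the erasure channel is the unique $p$ with $\nu(\alpha(1-p))=\rho$.

Parts (a), (b) and (d) follow quickly from the rank formula of [4], which we also recover. The main work is in the next two theorems.

Let $\mathcal M$ be the compact space of probability measures on $[0,1]$. For a finite measure $\xi$ on $[0,1]$, let $(y_j)$ be a Poisson process of intensity $\xi$. Put
$$Q_\pm=\prod_j(1\pm y_j),\qquad M=\frac{Q_+-Q_-}{Q_++Q_-},\qquad V(\xi)=\mathbb E\ln(Q_++Q_-),\qquad R(\xi)=\operatorname{Law}(M).$$
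For $\beta\in(0,\infty]$ we always write $\theta=\tanh(\beta/2)$. For $\pi\in\mathcal M$, let $P_k$ be a product of $k$ independent samples from $\pi$, with $P_0=1$. Define
$$\zeta_\pi=\sum_kk\Omega_k\operatorname{Law}(\theta P_{k-1}),\qquad T\pi=R(\alpha\zeta_\pi),$$
$$B(\pi)=V(\alpha\zeta_\pi)-\alpha\sum_k(k-1)\Omega_k\,\mathbb E\ln(1+\theta P_k),$$
$$\psi(\beta)=\max_{\pi=T\pi}B(\pi)-\alpha\ln(1+\theta).$$
Here $T$ is density evolution and $B$ is the Bethe functional. A fixed point attaining the maximum is called an *optimizer*.

**Theorem 2 (the typical weight enumerator).** For all $\Omega$, $\alpha$, $\beta\in(0,\infty]$ and $\varepsilon>0$, w.o.p.
$$\Big|\frac1N\ln\sum_{v\in\mathbb F_2^N}e^{-\beta|Gv|}-\psi(\beta)\Big|\le\varepsilon .$$
At $\beta=\infty$ the sum means $|\ker G|$, and $\psi(\infty)=\nu\ln2$.

In particular, $\psi$ is convex. Let $x_\theta$ be the least root in $[0,1]$ of $1-x=e^{-\alpha\theta\Omega'(x)}$, and set
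$$\hat\delta(\rho)=\sup_{0<\beta<\infty}\frac{\rho\ln2-\psi(\beta)}{\alpha\beta},\qquad 
\delta(\theta,\pi)=\frac{1-\theta}2\sum_k\Omega_k\,\mathbb E\frac{1-P_k}{1+\theta P_k}.$$

**Theorem 3 (the minimum distance).** Let $\nu<\rho<1$ and $\varepsilon>0$.

(a) W.o.p. $D/n\ge\hat\delta(\rho)-\varepsilon$.

(b) Suppose $\psi$ is differentiable at $\beta$, as it is outside a countable set, and that $\rho$ equals
$$\rho(\beta):=\frac{\psi(\beta)-\beta\psi'(\beta)}{\ln2}.$$
Then w.o.p. $|D/n-\hat\delta(\rho)|\le\varepsilon$. Moreover, $\hat\delta(\rho)=\delta(\theta,\pi)$ for every optimizer $\pi$.

(c) For every $\Omega$ and all $\alpha$ outside a countable set, there is $\rho_0>\nu$ such that (b) applies to every $\rho\in(\nu,\rho_0]$.

(d) For any $\alpha$, one can take $\rho_0=\rho(\beta_0)$ if
$$\alpha\theta\,\Omega''(1)(1-x_\theta^2)<1\quad\text{for all }\beta\ge\beta_0. \tag{1}$$

Part (b) misses only those $\rho$ for which the supremum defining $\hat\delta$ is attained at a corner of $\psi$, that is, at a first-order transition. Each corner accounts for an interval of values of $\rho$. There I prove only the lower bound (a).

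**Sources of the method.** The upper bound in Theorem 2 uses the Aizenman–Sims–Starr scheme [11], with a perturbation in the spirit of [4, 9]. The main new step is the lower bound, which holds at every finite $N$ in a Poisson version of the model. Correlation inequalities supply a differential inequality in place of the missing convexity. A discrete comparison argument, inspired by Mourrat's Hamilton–Jacobi approach [12], turns it into a bound. Lemma 4 is analogous to the monotonicity of potentials along density evolution [13]. Bethe lower bounds have also been studied through graph covers [14], which we do not use.

## 3. Tools

### Poisson processes

Let $f$ be a function of finite point configurations, and let $\nabla_yf$ be its increment when a point $y$ is added. Suppose $|\nabla_yf|\le1$. Write $\mathbb E_\Lambda$ for expectation under a Poisson process of finite intensity $\Lambda$. Differentiating
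$$\mathbb E_\Lambda f=e^{-\|\Lambda\|}\sum_j\frac1{j!}\int f\,d\Lambda^{\otimes j}$$
along a path that is $C^1$ in total variation norm gives
$$\frac d{du}\mathbb E_{\Lambda_u}f=\int\mathbb E_{\Lambda_u}[\nabla_yf]\,\dot\Lambda_u(dy). \tag{2}$$
Two Poisson processes can be coupled to differ with probability at most $\|\Lambda'-\Lambda\|$. Integrating (2) along a segment therefore gives
$$\Big|\mathbb E_{\Lambda'}f-\mathbb E_\Lambda f-\int\mathbb E_\Lambda[\nabla_yf]\,(\Lambda'-\Lambda)(dy)\Big|\le\|\Lambda'-\Lambda\|^2. \tag{3}$$

We also use the Mecke formula and the Harris–FKG inequality [15]. The latter says that bounded increasing functions of a Poisson process are nonnegatively correlated.

### Ferromagnets

An *interaction* is a pair $(I,y)$, where $I$ is a tuple of sites in $[N]$ and $y\in[0,1]$ is its strength. Write $\sigma_I=\prod_{i\in I}\sigma_i$. A finite family of interactions has partition function
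$$Z=\sum_{\sigma\in\{\pm1\}^N}\prod_{(I,y)}(1+y\sigma_I),$$
Gibbs average $\langle\cdot\rangle$, and magnetizations $m_i=\langle\sigma_i\rangle$. The Griffiths–Kelly–Sherman (GKS) inequalities [16] state that
$$\langle\sigma_I\rangle\ge0,\qquad\langle\sigma_I\sigma_J\rangle\ge\langle\sigma_I\rangle\langle\sigma_J\rangle .$$
They extend to strength 1 by continuity.

Adding $(J,y)$ multiplies $Z$ by $1+y\langle\sigma_J\rangle\in[1,2]$. It increases $\langle\sigma_I\rangle$ by
$$y\,\frac{\langle\sigma_I\sigma_J\rangle-\langle\sigma_I\rangle\langle\sigma_J\rangle}{1+y\langle\sigma_J\rangle}\ge0. \tag{4}$$

For $t\ge0$ and a finite measure $\eta$ on $[0,1]$, the *Poisson model* has two independent families of interactions.

* There are $\operatorname{Poisson}(tN)$ interactions of strength $\theta$. Each has a length drawn from $\Omega$ and independent uniform sites.
* Each site has its own one-site interactions, whose strengths form a Poisson process of intensity $\eta$.

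Let $F_N(t,\eta)=N^{-1}\mathbb E\ln Z$.

### The Bethe functional

Write $e_y$ for the unit mass at $y$, and set
$$[\xi,\pi]=\iint\ln(1+yx)\,\xi(dy)\pi(dx),\qquad W(\pi)=\sum_k\Omega_k\,\mathbb E\ln(1+\theta P_k).$$
Extend the earlier definitions by
$$T_{t,\eta}\pi=R(\eta+t\zeta_\pi),\qquad B_{t,\eta}(\pi)=V(\eta+t\zeta_\pi)-t[\zeta_\pi,\pi]+tW(\pi),$$
$$\Psi(t,\eta)=\max\{B_{t,\eta}(\pi):T_{t,\eta}\pi=\pi\}.$$
The case $(t,\eta)=(\alpha,0)$ gives $T$ and $B$.

Adding a point $y$ multiplies $Q_++Q_-$ by $1+yM$ and changes $M$ to $(M+y)/(1+My)$. This has three consequences.

* By (2), the derivative of $V$ at $\xi$ in the direction $\dot\xi$ is $[\dot\xi,R(\xi)]$.
* With $j$ points, $2\le Q_++Q_-\le2^{j+1}$. Conditioning on $j$ shows that $T_{t,\eta}\pi$ and $B_{t,\eta}(\pi)$ are jointly continuous in $(\theta,t,\eta,\pi)$, for weak convergence.
* In the stochastic order $\preceq$, the measure $T_{t,\eta}\pi$ increases with $\pi$, $\theta$ and $t$, and when mass is added to $\eta$.

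Iterating from $e_0$ thus produces a fixed point. The set of fixed points is compact, so the maximum $\Psi$ exists.

**Lemma 4.** If $T_{t,\eta}\pi\succeq\pi$ or $T_{t,\eta}\pi\preceq\pi$, then $B_{t,\eta}(\pi)\le\Psi(t,\eta)$.

*Proof.* Drop the subscripts. Let $\pi_u=(1-u)\pi+uT\pi$ and $\zeta_u=\zeta_{\pi_u}$. Since $\frac d{du}W(\pi_u)=[\zeta_u,\dot\pi_u]$, we get
$$\frac d{du}B(\pi_u)=t\,[\dot\zeta_u,\,T\pi_u-\pi_u].$$

Suppose $T\pi\succeq\pi$. Then $T\pi_u\succeq T\pi\succeq\pi_u$. Because $x/(1+yx)$ increases with $x$, the function
$$y\mapsto\int\ln(1+yx)\,(T\pi_u-\pi_u)(dx)$$
is nondecreasing. The measures $\zeta_u$ have constant mass and increase stochastically with $u$. Hence the derivative is nonnegative. If $T\pi\preceq\pi$, both monotonicities reverse and the derivative is again nonnegative.

So $B(T\pi)\ge B(\pi)$, and the same holds for every iterate. The iterates are monotone and converge to a fixed point. Continuity of $B$ finishes the proof. ∎

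Let $\pi$ attain $\Psi(t,\eta)$. Lemma 4 applies to $\pi$ after we increase $\eta$ or decrease $t$. Together with (3), it gives
$$\Psi(t,\eta+\varepsilon e_y)\ge\Psi(t,\eta)+\varepsilon[e_y,\pi]-\varepsilon^2, \tag{5}$$
$$\Psi(t-\varepsilon,\eta)\ge\Psi(t,\eta)-\varepsilon W(\pi)-\bar k^2\varepsilon^2\qquad(0\le\varepsilon\le t). \tag{6}$$

## 4. The lower bound

**Lemma 5.** Let $\mu$ be the law of $m_1$ in the Poisson model with parameters $(t,\eta)$. Then $\partial_tF_N(t,\eta)\ge W(\mu)$.

*Proof.* Let $i_1,i_2,\dots$ be independent uniform sites. By (2) and GKS,
$$\partial_tF_N=\sum_k\Omega_k\mathbb E\ln\big(1+\theta\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle\big)\ge\sum_k\Omega_k\mathbb E\ln(1+\theta m_{i_1}\cdots m_{i_k}).$$
Fix the sites. By (4), each $m_i$ is an increasing function of the Poisson process of interactions.

For $c,Y,Y'\in[0,1]$,
$$\ln(1+cYY')=\int_0^1\!\!\int_0^1\frac c{(1+cuw)^2}\,\mathbf 1\{Y>u\}\,\mathbf 1\{Y'>w\}\,du\,dw .$$
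Suppose $Y$ and $Y'$ are increasing functions of the process. By Harris–FKG, replacing $Y'$ by an independent copy cannot increase the expectation of this expression.

Apply this for $j=k,k-1,\dots,2$, with $Y=m_{i_1}\cdots m_{i_{j-1}}$ and $Y'=m_{i_j}$. At each step, condition on the factors already replaced and absorb them, with $\theta$, into $c$. At the end the $k$ factors are independent with law $\mu$. ∎

**Proposition 6.** For every $N$, $F_N(\alpha,0)\ge\Psi(\alpha,0)$.

*Proof.* Let $\Delta=\Psi-F_N$. At $t=0$ both terms equal $V(\eta)$, so $\Delta(0,\eta)=0$. Also $F_N(t,\eta)\ge V(\eta)$, while $B_{t,\eta}(\pi)\le V(\eta+t\zeta_\pi)\le V(\eta)+t\bar k$. Therefore
$$\Delta(t,\eta)\le\alpha\bar k\quad\text{for all }t\le\alpha\text{ and all }\eta. \tag{7}$$

At a point $(t,\eta)$, let $\pi$ attain $\Psi$, and let $\mu$ be as in Lemma 5. Put $C=N+\bar k^2$. Apply (3) to $\ln Z$, and combine it with (5), (6) and Lemma 5:
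$$\Delta(t,\eta+\varepsilon e_y)\ge\Delta(t,\eta)+\varepsilon[e_y,\pi-\mu]-C\varepsilon^2,$$
$$\Delta(t-\varepsilon,\eta)\ge\Delta(t,\eta)-\varepsilon\big(W(\pi)-W(\mu)\big)-C\varepsilon^2 .$$

Fix $\gamma>0$. Choose $\varepsilon=\alpha/L$, with $L$ an integer so large that $C\varepsilon\le\gamma/2$. Start at $(\alpha,0)$. While $t>0$, make one of two moves, recomputing $\pi$ and $\mu$ each time.

1. If $[e_y,\pi-\mu]>\gamma$ for some $y\in[0,1]$, add $\varepsilon e_y$ to $\eta$. This raises $\Delta$ by at least $\varepsilon\gamma/2$.
2. Otherwise, decrease $t$ by $\varepsilon$. Changing the laws of the factors in $W$ from $\pi$ to $\mu$ one at a time shows that $W(\pi)-W(\mu)\le\bar k\gamma$. So this move lowers $\Delta$ by at most $\varepsilon(\bar k+1)\gamma$.

There are at most $L$ moves of the second kind, with total loss at most $\alpha(\bar k+1)\gamma$. By (7), there are then only finitely many moves of the first kind. The process therefore reaches $t=0$, where $\Delta=0$. Hence $\Delta(\alpha,0)\le\alpha(\bar k+1)\gamma$. Let $\gamma\to0$. ∎

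## 5. The upper bound and the proof of Theorem 2

**Proposition 7.** We have $\limsup_NF_N(\alpha,0)\le\Psi(\alpha,0)$. For $\theta=1$, this holds even with the maximum restricted to fixed points supported on $\{0,1\}$.

*Proof.* Fix $s_0>0$ and let $s$ be uniform on $[0,s_0]$. Let $Z_N$ be the partition function of the Poisson model with parameters $(\alpha,se_1)$. Call the interactions coming from $se_1$ *pins*. Expectations include $s$.

*Step 1: coupling.* Start from the model on $N+1$ sites and delete site $N+1$ with all its interactions. Call the result the cavity system. Let $Z'$, $\langle\cdot\rangle$ and $m_i$ refer to it, and put $\hat\mu=N^{-1}\sum_ie_{m_i}$.

A given $k$-tuple has rate $\alpha\Omega_k(N+1)^{1-k}$ in the cavity system, and rate $\alpha\Omega_kN^{1-k}$ in the model on $N$ sites. So both models arise from the cavity system by independent additions.

* For $Z_N$, add for each $k$ a Poisson number of uniform $k$-tuples, with mean $\alpha(k-1)\Omega_k+O(1/N)$.
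* For $Z_{N+1}$, add site $N+1$ with $\operatorname{Poisson}(s)$ pins. For each $k$, add a Poisson number of interactions joining it to $k-1$ uniform sites of $[N]$, with mean $\alpha k\Omega_k+O(1/N)$. Interactions containing the new site more than once have expected number $O(1/N)$ and can be ignored.

*Step 2: factorization.* Fix a tuple $I$ and let $j$ be a uniform site. By (2) and (4),
$$\frac d{ds}\mathbb E[\langle\sigma_I\rangle\mid s]\ge\frac N2\,\mathbb E\big[\langle\sigma_I\sigma_j\rangle-\langle\sigma_I\rangle m_j\mid s\big].$$
The left side integrates to at most 1, and the covariance on the right is nonnegative. Telescoping gives, for independent uniform sites,
$$\mathbb E\big|\langle\sigma_{i_1}\cdots\sigma_{i_\ell}\rangle-m_{i_1}\cdots m_{i_\ell}\big|\le\frac{2\ell}{Ns_0}.$$
Hence, for every fixed multilinear polynomial $f$,
$$\mathbb E\big|\langle f(\sigma_{i_1},\dots,\sigma_{i_\ell})\rangle-f(m_{i_1},\dots,m_{i_\ell})\big|\to0. \tag{8}$$

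*Step 3: the increment.* Given the numbers and lengths of the added interactions,
$$\frac{Z_N}{Z'}=\Big\langle\prod_b(1+\theta\sigma_{I_b})\Big\rangle,\qquad 
\frac{Z_{N+1}}{Z'}=\Big\langle\sum_{\tau=\pm1}\prod_b(1+\tau y_b\sigma_{J_b})\Big\rangle .$$
Here the $I_b$ and $J_b$ are independent uniform tuples in $[N]$. For pins, $J_b$ is empty and $y_b=1$. Otherwise $y_b=\theta$.

Both polynomials have nonnegative coefficients and constant term at least 1. So (8) applies after taking logarithms. The logarithms are at most one plus the number of added interactions, which has Poisson tails. Therefore
$$\mathbb E\ln Z_{N+1}-\mathbb E\ln Z_N=\mathbb E\,B_{\alpha,se_1}(\hat\mu)+o(1). \tag{9}$$

*Step 4: the fixed-point equation.* Let $m_i^+$ be the magnetizations of the model on $N+1$ sites, and let $\hat\mu^+$ be their empirical law. Each $m_i^+$ is a ratio of cavity averages with denominator $Z_{N+1}/Z'\ge2$. Applying (8) to numerator and denominator shows two things.

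* For a uniform $i\le N$, $\mathbb E|m_i^+-m_i|\to0$. So the Wasserstein distance between $\hat\mu^+$ and $\hat\mu$ tends to zero in mean.
* Up to an error tending to zero in mean, $m_{N+1}^+$ equals a variable whose law, given $s$ and the cavity system, is $T_{\alpha,se_1}\hat\mu$.

For $\phi\in C[0,1]$, put $g(s,\mu)=\int\phi\,d(T_{\alpha,se_1}\mu-\mu)$. This function is bounded and uniformly continuous. Exchangeability of the $N+1$ sites gives
$$\mathbb E\big[g(s,\hat\mu^+)\,\phi(m_{N+1}^+)\big]=\mathbb E\Big[g(s,\hat\mu^+)\int\phi\,d\hat\mu^+\Big].$$
Replace $\hat\mu^+$ by $\hat\mu$ on both sides, and condition on $s$ and the cavity system. This gives $\mathbb E\,g(s,\hat\mu)^2\to0$. Using a countable dense set of $\phi$, every limit law of $(s,\hat\mu)$ is supported on pairs with $T_{\alpha,se_1}\mu=\mu$.

*Step 5: conclusion.* Pins increase the partition function. So (9), Step 4 and Cesàro averaging give
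$$\limsup_NF_N(\alpha,0)\le\sup_{s\le s_0}\Psi(\alpha,se_1).$$
Let $s_0\to0$. By compactness and continuity, maximizing fixed points have a subsequential limit that is a fixed point for $s=0$, and their $B$-values converge. This proves the first claim.

If $\theta=1$, the Gibbs measure is uniform on a subgroup of $\{\pm1\}^N$. Every $m_i$ is then 0 or 1, so the whole argument runs within the closed set of measures supported on $\{0,1\}$. ∎

**Proof of Theorem 2.** Regard each row of $G$ as an interaction of strength $\theta$, and put $\sigma_i=(-1)^{v_i}$. Then
$$\sum_ve^{-\beta|Gv|}=(1+\theta)^{-n}Z .$$
This system and the Poisson model $(\alpha,0)$ can be coupled to differ in $o(N)$ interactions in expectation. Adding, deleting or replacing an interaction changes $\ln Z$ by at most $\ln2$. Propositions 6 and 7 therefore give convergence of the mean, and the bounded-differences inequality gives exponential concentration.

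Now take $\theta=1$. The measure $\operatorname{Bernoulli}(x)$ is a fixed point exactly when $1-x=e^{-\alpha\Omega'(x)}$. This is the equation
$$U'(x)=\ln(1-x)+\alpha\Omega'(x)=0.$$
At such a point,
$$B/\ln2=e^{-\alpha\Omega'(x)}+\alpha(1-x)\Omega'(x)+\alpha\Omega(x)=\alpha+U(x).$$
Since $U'(0)\ge0$ and $U'(1^-)=-\infty$, every maximizer of $U$ is a zero of $U'$. Hence
$$\Psi(\alpha,0)=(\alpha+\nu)\ln2\qquad(\theta=1), \tag{10}$$
and $\psi(\infty)=\nu\ln2$. ∎

## 6. Proof of Theorem 1

By Theorem 2, $N^{-1}\dim\ker G$ is w.o.p. arbitrarily close to $\nu$. Let
$$S(\delta)=\#\{v\ne0:|Gv|\le\delta n\}.$$
For distinct nonzero $v$, the events $Hv=0$ are pairwise independent, each with probability $2^{-(\rho+o(1))N}$. For fixed $c>0$, the Markov and Chebyshev inequalities give, w.o.p. over $H$,
$$S(\delta)\le2^{(\rho-c)N}\ \Rightarrow\ D>\delta n,\qquad S(\delta)\ge2^{(\rho+c)N}\ \Rightarrow\ D\le\delta n. \tag{11}$$

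**(a)** Since $\nu\ge U(0)=1-\alpha$, we have $(\rho-\nu)/\alpha<1$. For $\delta\le\frac12$ we have $S(\delta)\le|\ker G|\,2^{nh(\delta)}$. Apply (11).

**(b)** W.o.p. $\dim\ker G$ exceeds the number of rows of $H$ by a positive multiple of $N$. So $D=0$. Also, w.o.p. the restriction of $H$ to $\ker G$ is surjective, and then the Raptor code is the whole image of $G$. W.o.p. $G$ has linearly many columns of weight one.

**(d)** Erasing each symbol with probability $p$ replaces $\alpha$ by $\alpha(1-p)$. The message is determined exactly when the remaining encoder is injective. The function $\nu$ is continuous and strictly decreasing, with $\nu(0)=1$. Apply (a) and (b).

**(c)** Put $c_k=\alpha\Omega_k$. Changing $o(N)$ rows in expectation, we may assume that there are exactly $\lfloor c_kN\rfloor$ rows of length $k$, with sites sampled with replacement. Computing $\mathbb E|\ker G|$ according to input weight, and using Jensen's inequality, gives
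$$\max_xU(x)\le\max_ma_c(m),\qquad a_c(m)=h\Big(\frac{1-m}2\Big)+\sum_kc_k\log_2\frac{1+m^k}2. \tag{12}$$
This holds for every finitely supported $c\ge0$. Concavity of the logarithm gives $a_c\le a$. Thus $1-\alpha\le\nu\le\nu_{\rm av}$.

Suppose $\nu=\nu_{\rm av}>1-\alpha$. A maximizer $m$ of $a_c$ then maximizes $a$, with $a_c(m)=a(m)$. It lies in $(0,1)$, because $a(0)=1-\alpha$ and $a'(1^-)=-\infty$. Strict concavity of the logarithm forces $\Omega(x)=x^k$ for some $k$.

The critical points of $a$ in $(0,1)$ now solve $(m^{1-k}+m)\operatorname{artanh}m=\alpha k$. The left side is a positive combination of powers of $m$, so it is strictly convex in $\ln m$. There are at most two critical points, and hence the maximizer $m$ is unique.

Let $x$ maximize $U$. Inequality (12) is an equality at the present $c$. Varying $c_k$ in both directions, the envelope theorem gives
$$x^k=\log_2(1+m^k)>m^k,$$
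so $x>m$. Increasing any other $c_j$ from zero gives
$$x^j\le\log_2(1+m^j)\le m^j/\ln2 .$$
This fails for large $j$, a contradiction.

Finally, $\nu_{\rm av}>a(1)=0$ always, and $a'(0)>0$ if $\Omega_1>0$. So $\nu_{\rm av}>1-\alpha$ whenever $\alpha\ge1$ or $\Omega_1>0$. ∎

## 7. Proof of Theorem 3

We first record two facts. Each $F_N(\alpha,0)$ is $\alpha$-Lipschitz in $\theta$. So the limit is continuous in $\theta$, and limits of optimizers are optimizers, including at $\theta=1$. Also,
$$|\ker G|\le\sum_ve^{-\beta|Gv|}\le|\ker G|(1+e^{-\beta})^n,$$
so $\psi(\beta)\downarrow\nu\ln2$ as $\beta\to\infty$.

**Lemma 8.** For $\beta<\infty$ and every optimizer $\pi$, the number $-\alpha\delta(\theta,\pi)$ is a subgradient of $\psi$ at $\beta$. If the optimizer is unique, then $\psi$ is differentiable at $\beta$.

*Proof.* Hold $\pi$ fixed and vary $\theta$. The measure $T\pi$ stays comparable with $\pi$. By Lemma 4, the function $B(\pi)-\alpha\ln(1+\theta)$ touches $\psi$ from below at the original parameter.

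At that parameter $T\pi=\pi$, so the Mecke formula gives
$$\partial_\theta V(\alpha\zeta_\pi)=\alpha\sum_kk\Omega_k\,\mathbb E\frac{P_k}{1+\theta P_k},\qquad\text{hence}\qquad 
\partial_\theta B(\pi)=\alpha\sum_k\Omega_k\,\mathbb E\frac{P_k}{1+\theta P_k}.$$
Subtract $\alpha/(1+\theta)$ and multiply by $d\theta/d\beta=(1-\theta^2)/2$. The result is $-\alpha\delta(\theta,\pi)$, and convexity of $\psi$ gives the first claim.

If the optimizer is unique, optimizers at nearby parameters converge to it. Both one-sided derivatives of $\psi$ therefore equal $-\alpha\delta(\theta,\pi)$. ∎

### Parts (a) and (b)

For (a), use $S(\delta)\le e^{\beta\delta n}\sum_ve^{-\beta|Gv|}$, Theorem 2 and (11).

For (b), put $\delta=-\psi'(\beta)/\alpha$, which equals $\delta(\theta,\pi)$ by Lemma 8. Convexity gives $\psi(\beta')\ge\rho\ln2-\alpha\delta\beta'$ for all $\beta'$, with equality at $\beta$. Hence $\hat\delta(\rho)=\delta$. It remains to show that $D\le(\delta+\varepsilon)n$ w.o.p.

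A row meets a given set of at most $\kappa N$ columns with probability at most $K\kappa$. The probability that some such set meets at least $\varepsilon n/2$ rows is therefore at most $2^{N+n}(K\kappa)^{\varepsilon n/2}$. Fix $\kappa>0$ making this exponentially small.

Let $0<\gamma<\varepsilon/2$ and
$$\mathcal S=\big\{v:\big||Gv|-\delta n\big|\le\gamma n\big\}.$$
For $0<u<\beta$,
$$\sum_{v\notin\mathcal S}e^{-\beta|Gv|}\le e^{-u(\delta+\gamma)n}\sum_ve^{-(\beta-u)|Gv|}+e^{u(\delta-\gamma)n}\sum_ve^{-(\beta+u)|Gv|}.$$
By Theorem 2 and differentiability, each term on the right has exponential rate $\psi(\beta)-\alpha\gamma u+o(u)$. This is below $\psi(\beta)$ for small $u$. So w.o.p. $\mathcal S$ carries at least half of the full sum, and
$$|\mathcal S|\ge2^{(\rho-2\alpha\beta\gamma)N}.$$

Harper's theorem [17] says that if a set is at least as large as a Hamming ball of radius $r$, then its $r'$-neighbourhood is at least as large as a ball of radius $r+r'$. Since $0<\rho<1$, we can choose $\gamma$ so small that the $\kappa N$-neighbourhood of $\mathcal S$ has more than $2^{(\rho+c)N}$ elements, for some $c>0$. Each of them satisfies $|Gv|\le(\delta+\varepsilon)n$. Apply (11). ∎

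### A uniqueness criterion

Write $\bar\pi$ for the mean of $\pi$.

**Lemma 9.** Let $\pi_0,\pi_1$ be fixed points of $T$, and let $\pi_u=(1-u)\pi_0+u\pi_1$. If
$$\lambda:=\max_{0\le u\le1}\ \alpha\theta\,\Omega''(\bar\pi_u)\int(1-x^2)\,T\pi_u(dx)<1,$$
then $\pi_0=\pi_1$.

*Proof.* Let $f$ be 1-Lipschitz on $[0,1]$ and let $M\sim T\pi_u$. The function
$$g_u(y)=\mathbb E\Big[f\Big(\frac{M+y}{1+My}\Big)-f(M)\Big]$$
has Lipschitz constant at most $\mathbb E(1-M^2)$. By (2),
$$\frac d{du}\int f\,dT\pi_u=\alpha\sum_{k\ge2}k(k-1)\Omega_k\int\mathbb E\,g_u(\theta xP_{k-2})\,(\pi_1-\pi_0)(dx),$$
where $P_{k-2}$ is formed from $\pi_u$. The right side is at most $\lambda\,d(\pi_0,\pi_1)$, with $d$ the 1-Wasserstein distance. Integrating over $u$ and maximizing over $f$ gives $d(\pi_0,\pi_1)\le\lambda\,d(\pi_0,\pi_1)$. ∎

We also need bounds on fixed points. Since $1-M=2Q_-/(Q_++Q_-)\le Q_-$, every $\pi$ satisfies
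$$\overline{T\pi}\ge1-e^{-\alpha\theta\Omega'(\bar\pi)}. \tag{13}$$
So every fixed point has mean at least $x_\theta$. Its mass on $(0,1]$ solves $1-x=e^{-\alpha\Omega'(x)}$, and so is at most the largest root $x^+<1$ of this equation in $[0,1]$. Using $\mathbf 1\{P=0\}\le\frac{1-P}{1+\theta P}\le1-P$, we obtain
$$\frac{1-\theta}2\big(1-\Omega(x^+)\big)\le\delta(\theta,\pi)\le\frac{1-\theta}2\big(1-\Omega(x_\theta)\big). \tag{14}$$

### Parts (c) and (d)

It suffices to show that the optimizer is unique for all $\beta\ge\beta_0$. Indeed, $\psi$ is then $C^1$ on that range, so $\rho(\beta)$ is continuous there. Convexity gives
$$0\le-\beta\psi'(\beta)\le2\big(\psi(\beta/2)-\psi(\beta)\big)\to0,$$
so $\rho(\beta)\to\nu$ as $\beta\to\infty$. Also $\rho(\beta_0)>\nu$ by (14). Hence $\rho(\beta)$ takes every value in $(\nu,\rho(\beta_0)]$.

**(d)** By (13), both $\pi_u$ and $T\pi_u$ in Lemma 9 have mean at least $x_\theta$. So (1) implies $\lambda<1$, and the fixed point is unique.

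**(c)** If $\Omega(x)=x$, part (d) applies. Assume then that $\Omega_k>0$ for some $k\ge2$.

*Step 1: outside a countable set of $\alpha$, $U$ has a unique maximizer $x^*$, and*
$$\alpha\,\Omega''(x^*)(1-x^*)<1. \tag{15}$$
The function $\nu(\alpha)$ is convex, and each maximizer $x$ gives it the subgradient $\Omega(x)-1$. So the maximizer is unique wherever $\nu$ is differentiable.

If (15) fails, then $U'(x^*)=U''(x^*)=0$. Then $x^*$ is a zero of $\Omega'(x)+(1-x)\ln(1-x)\Omega''(x)$. This function is analytic on $(-1,1)$ and tends to $\bar k>0$ at 1, so it has finitely many zeros in $[0,1)$. Each zero determines at most one $\alpha$ through $U''=0$.

*Step 2: at $\theta=1$, the only optimizer is $\operatorname{Bernoulli}(x^*)$.* At $\theta=1$ a pin is the same as a row of weight one. So (10), with $t\Omega(x)+\varepsilon x$ in place of $\alpha\Omega(x)$, gives
$$\frac{\Psi(t,\varepsilon e_1)}{\ln2}=\max_x\big\{(1-x)(1-\ln(1-x))+t\Omega(x)+\varepsilon x\big\}.$$
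At $(t,\varepsilon)=(\alpha,0)$, the right side has $t$-derivative $\Omega(x^*)$ and right $\varepsilon$-derivative $x^*$.

Let $\pi$ be any optimizer and put $g(x)=\log_2(1+x)$. Then (5) and (6) give
$$\mathbb E\,g(P_1)\le x^*,\qquad\sum_k\Omega_k\,\mathbb E\,g(P_k)\ge\Omega(x^*).$$

The function $u\mapsto\ln g(e^{-u})$ vanishes at 0. It is strictly concave, because $(1+x)\ln(1+x)/x$ is strictly increasing. Hence $g(xy)\le g(x)g(y)$ on $[0,1]^2$, strictly on $(0,1)^2$. Consequently,
$$\Omega(x^*)\le\sum_k\Omega_k\,\mathbb E\,g(P_k)\le\Omega\big(\mathbb E\,g(P_1)\big)\le\Omega(x^*).$$
Equality for a degree $k\ge2$ forces $\pi$ to be supported on $\{0,1\}$. Equality in the last step then gives $\pi=\operatorname{Bernoulli}(x^*)$.

*Step 3: uniqueness near $\theta=1$.* By Step 2 and compactness, all optimizers converge to $\operatorname{Bernoulli}(x^*)$ as $\theta\to1$. So do their mixtures and the images of these mixtures under $T$. For any two optimizers, the constant $\lambda$ of Lemma 9 therefore tends to the left side of (15). So the optimizer is unique for all large $\beta$. ∎

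## 8. Numerical illustration

The following figures are rounded evaluations and are not used in any proof. Take the standardized R10 distribution, called $\Omega^{(1)}$ in [1].

**The region.** At overall rate $0.95$, Example 3 of [1] requires $r_o<0.978$. For $r_o=0.989$, we have $\alpha\approx1.041$, $x^*\approx0.985$ and $\nu\approx0.0106<\rho$. By Theorem 1, the distance is still linear with half the precode redundancy.

**The distance.** For $r_i=0.8$ and $r_o=0.99$, Example 1 of [1] gives $\delta^\star=0.0005$. Integrating (14) yields
$$1-\Omega(x^+)\le\frac{\psi(\beta)-\nu\ln2}{\alpha\ln(1+e^{-\beta})}\le1-\Omega(x_\theta). \tag{16}$$
Here $\nu\approx0.00339$ and $1-\Omega(x^+)\approx0.0172$. Condition (1) holds for $\theta\ge0.885$, where $x_\theta\ge0.9908$. At $\theta=0.885$, (14) and (16) give $\rho(\beta)>0.0101$. So $D/n$ converges to $\hat\delta(0.01)$. The bounds (16), with the upper one used at $\theta=0.94$, place this limit between $0.0008$ and $0.001$.
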